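\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{First Laplace eigenvalue along the Ricci flow on the two-sphere: monotonicity and optimal rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the first nonzero eigenvalue of the Laplacian strictly increases along the area-preserving Ricci flow on the two-sphere, for every smooth initial metric that is not round. This confirms a conjecture made by Di Cerbo in 2007. No assumption on the curvature is needed. Moreover, for spheres of area $4\pi$ the eigenvalue approaches its maximal value at the rate $e^{-4t}$, with a constant that depends on the initial metric only through its first eigenvalue. The exponent is optimal. On every other closed surface, orientable or not, the monotonicity fails.
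\end{abstract}

\section{Introduction}\label{Intro}

Among the metrics of given area on the two-sphere, the round one is extremal for two basic spectral invariants. It maximizes the determinant of the Laplacian, see Osgood, Phillips, and Sarnak~\cite{OPS}, and it maximizes the first nonzero eigenvalue $\lambda_1$, by a theorem of Hersch~\cite{Hersch}. Hamilton~\cite{Ham88} and Chow~\cite{Chow} proved that the area-preserving (normalized) Ricci flow deforms any metric on the sphere into a round one. It is natural to ask whether these invariants approach their extremal values monotonically.

For the determinant the answer is affirmative. It follows from the Polyakov formula, which expresses the determinant in terms of the conformal factor~\cite{OPS,KK}. The isoperimetric ratio of the sphere is also monotone~\cite{Ham95}; see~\cite{AB} for a comparison theorem for the whole isoperimetric profile.

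The case of eigenvalues is more delicate. Let $R$ be the scalar curvature. Perelman~\cite{Per} showed that the lowest eigenvalue of $-\Delta+R/4$ does not decrease along the unnormalized flow, and Cao~\cite{Cao} extended this to $-\Delta+cR$ with $c\geq 1/4$. For the Laplacian itself, monotonicity along the unnormalized flow was obtained by Ma~\cite{Ma} and Di Cerbo~\cite{DC} under curvature assumptions, which on a surface amount to nonnegativity of the Gaussian curvature $K$. Recent results for the Dirac operator on surfaces with curvature of one sign can be found in~\cite{QSW}. For the normalized flow on a sphere of area $4\pi$, Ling~\cite{Ling} proved that
$$
\bigl(K_{\min}+(1-K_{\min})e^{2t}\bigr)\lambda_1(t)
$$
is nondecreasing, where $K_{\min}$ is the minimum of the initial curvature; see also~\cite{CHL}. The first factor grows exponentially unless the metric is round, so this does not prevent $\lambda_1$ from decreasing. Di Cerbo~\cite{DC} conjectured that on the two-sphere $\lambda_1$ itself increases along the flow.

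In this paper we prove the conjecture for all smooth initial metrics. We also show that, for area $4\pi$, the deficit $D=2/\lambda_1-1$ in Hersch's inequality satisfies
$$
D(t)\leq D(0)\,e^{CD(0)}\,e^{-4t},\qquad t\geq0,
$$
where $C$ is an absolute constant and the exponent $4$ cannot be increased. This bound involves no information about the initial curvature. We are not aware of an earlier proof of the conjecture for the normalized flow even for metrics of positive curvature.

The derivative of $\lambda_1$ has the sign of $\int (K-1)u^2\,dA$, where $u$ is a first eigenfunction. Our main step is the inequality
$$
\int_{\Sph} K u^2\,dA\geq \int_{\Sph} u^2\,dA,
$$
valid for every metric of area $4\pi$, together with its quantitative versions. We apply the Gauss--Bonnet theorem to the superlevel sets of $u$ and of $-u$. The total contribution of the geodesic curvature turns out to be the integral of a convex function of $|\nabla u|^2$. We bound it by a tangent line at a point depending on $u$, and an ordinary differential equation tells us how to choose this point.

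Several ingredients have precedents. Gauss--Bonnet on level sets is combined with the coarea formula in the work of Stern~\cite{Stern} on three-manifolds. Logarithmic expressions in the gradient of an eigenfunction on a surface were used by Dong~\cite{Dong}. Comparison of $|\nabla u|^2$ with a function of $u$ is classical under a lower curvature bound, see e.g.~\cite{Kroger}; here the comparison is made only under the integral sign.

The main results are stated in Section~\ref{StR} (Theorem~\ref{main}). Section~\ref{Curv} contains the curvature estimates on which they rest (Proposition~\ref{key}). We study the level sets of a first eigenfunction in Section~\ref{Level}, prove Proposition~\ref{key} in Section~\ref{ProofProp}, and deduce Theorem~\ref{main} in Section~\ref{Mono}. In Section~\ref{Other} we show that the sphere is the only closed surface for which the monotonicity holds. The auxiliary differential equation is treated in Appendix~\ref{APX}.

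\section{Statement of the problem and main results}\label{StR}

Let $g$ be a smooth metric on a closed connected surface $\Sigma$, with Gaussian curvature $K$, area element $dA$, and Laplacian $\Delta=\dv\nabla$. We write $\av f$ for the mean value of a function $f$ with respect to $dA$. The first nonzero eigenvalue of $-\Delta$ is
\begin{equation}\label{Rayleigh}
\lambda_1=\min_{f\neq{\rm const}}\frac{\int_\Sigma|\nabla f|^2\,dA}{\int_\Sigma (f-\av f)^2\,dA}.
\end{equation}
By a first eigenfunction we mean any real nonzero solution of $-\Delta u=\lambda_1u$; the eigenvalue may be multiple.

The normalized Ricci flow is the equation
\begin{equation}\label{flow}
\partial_t g=-2\bigl(K-\av K\bigr)g .
\end{equation}
It preserves the area and the conformal class. For any smooth initial metric the solution exists for all $t\geq 0$ and converges smoothly to a metric of constant curvature~\cite{Ham88,Chow}. On the sphere $\Sph$ we rescale the metric and the time so that the area is $4\pi$. Then $\av K=1$, and we call a metric round if $K\equiv1$.

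We shall use the following three known facts.
\begin{itemize}
\item Hersch's inequality~\cite{Hersch}: for any metric of area $4\pi$ on $\Sph$ one has $\lambda_1\leq 2$, with equality if and only if the metric is round.
\item Courant's nodal domain theorem, see e.g.~\cite{Cheng}: for a first eigenfunction $u$ the sets $\{u>0\}$ and $\{u<0\}$ are connected.
\item Backward uniqueness~\cite{Kot}: two smooth Ricci flows on a closed manifold that coincide at some time coincide at all earlier times. In particular, a solution of~\eqref{flow} on $\Sph$ that is not round at $t=0$ is not round at any finite time.
\end{itemize}
By the first of them, the deficit
$$
D=\frac 2{\lambda_1}-1
$$
is nonnegative and vanishes only for the round metrics.

\begin{theorem}[First eigenvalue along the Ricci flow on the sphere]\label{main}
Let $g(t)$, $t\geq0$, be a solution of~\eqref{flow} on $\Sph$ with an arbitrary smooth initial metric of area $4\pi$.
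\begin{enumerate}
\item If $g(0)$ is not round, then the function $[0,\infty)\ni t\mapsto\lambda_1(g(t))$ is strictly increasing.

\item There is an absolute constant $C>0$ such that the function
$$
t\mapsto D(t)\,e^{CD(t)+4t}
$$
is nonincreasing. In particular,
\begin{equation}\label{rate}
0\leq D(t)\leq D(0)\,e^{CD(0)}\,e^{-4t},\qquad t\geq 0 .
\end{equation}

\item The exponent in~\eqref{rate} is optimal: there is a solution for which
$$
\liminf_{t\to\infty}e^{4t}D(t)>0.
$$
\end{enumerate}
\end{theorem}

The unnormalized flow $\partial_tg=-2Kg$ differs from~\eqref{flow} by a rescaling and a change of time. Thus Theorem~\ref{main}.1 also says that $\lambda_1\cdot\Area$ is nondecreasing along every Ricci flow on $\Sph$. Since the area decreases along the unnormalized flow, $\lambda_1$ is strictly increasing along it, whatever the sign of the curvature.

\section{Curvature averaged against a first eigenfunction}\label{Curv}

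Until Section~\ref{Mono} we fix a smooth metric of area $4\pi$ on $\Sph$ and a first eigenfunction $u$, and we write $\lambda=\lambda_1$. Put
$$
M=\max u>0,\qquad m=-\min u>0,\qquad
\kappa=\frac{\av{Ku^2}}{\av{u^2}},\qquad q=\frac{M^2+m^2}{2\av{u^2}} .
$$
The numbers $\kappa$ and $q$ do not change if $u$ is multiplied by a nonzero constant. Since $\av u=0$, we have $Mm-\av{u^2}=\av{(M-u)(u+m)}>0$, and hence
\begin{equation}\label{q}
q>\frac{M^2+m^2}{2Mm}\geq1 .
\end{equation}

\begin{proposition}[Lower bounds for the averaged curvature]\label{key}
For every smooth metric of area $4\pi$ on $\Sph$ and every first eigenfunction we have
\begin{equation}\label{key1}
\kappa-1\geq\Bigl(1-\frac\lambda2\Bigr)(q-1).
\end{equation}
In particular, $\kappa\geq 1$ with equality if and only if the metric is round. Moreover, there is an absolute constant $C>0$ such that
\begin{equation}\label{key2}
\kappa-1\geq\frac{2-\lambda}{1+CD}.
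\end{equation}
\end{proposition}

Only~\eqref{key1} is needed for the monotonicity, while~\eqref{key2} gives the rate. The proof of Proposition~\ref{key} is in Section~\ref{ProofProp}. It relies on Lemma~\ref{L1}, Lemma~\ref{L2}, and the results of Appendix~\ref{APX}.

\section{Level sets}\label{Level}

Let $h$ be the second derivative of $u$ in the direction of its gradient:
$$
h=\frac{\nabla^2u(\nabla u,\nabla u)}{|\nabla u|^2}\quad\text{where }\nabla u\neq0,\qquad h=0\quad\text{where }\nabla u=0 .
$$
This is a bounded measurable function. We make no assumption on the critical set of $u$.

\begin{lemma}\label{L1}
We have
\begin{equation}\label{GB}
\av{Ku^2}\geq\frac{M^2+m^2}2-2\lambda\av{u^2}-2\av{uh}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s\in(0,M)$ be a regular value of $u$. We claim that the set $\{u<s\}$ is connected. Let $U$ be one of its components. The boundary of $U$ is nonempty and $u=s$ on it. If $u\geq0$ in $U$, then $\Delta u=-\lambda u\leq 0$ in $U$, and the minimum principle gives $u\geq s$ in $U$, a contradiction. Thus every component of $\{u<s\}$ meets $\{u<0\}$. The latter set is connected and lies in $\{u<s\}$, which proves the claim.

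Consequently $\{u\leq s\}$ is a connected compact subsurface of the sphere bounded by $n\geq1$ circles. Its Euler characteristic is $2-n$, so that of $\{u\geq s\}$ is $n$. The geodesic curvature of the boundary of $\{u\geq s\}$ equals
$$
-\dv\frac{\nabla u}{|\nabla u|}=\frac{\lambda u+h}{|\nabla u|}.
$$
The Gauss--Bonnet theorem therefore gives
\begin{equation}\label{GBs}
\int_{\{u>s\}}K\,dA\geq2\pi-\int_{\{u=s\}}\frac{\lambda u+h}{|\nabla u|}\,d\ell ,
\end{equation}
where $d\ell$ is the arc length.

By Sard's theorem, \eqref{GBs} holds for almost every $s\in(0,M)$. We multiply it by $2s$ and integrate. Fubini's theorem on the left and the coarea formula on the right yield
$$
\begin{aligned}
\int_{\{u>0\}}Ku^2\,dA&\geq2\pi M^2-2\int_{\{u>0,\ \nabla u\neq0\}}(\lambda u^2+uh)\,dA\\
&\geq2\pi M^2-2\int_{\{u>0\}}(\lambda u^2+uh)\,dA .
\end{aligned}
$$
The second inequality holds because on the critical set the integrand is $\lambda u^2\geq0$. The product $uh$ does not change when $u$ is replaced by $-u$. Hence the same estimate holds on $\{u<0\}$ with $m$ in place of $M$. Adding the two estimates and dividing by $4\pi$ we obtain~\eqref{GB}.
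\end{proof}

\section{Proof of Proposition~\ref{key}}\label{ProofProp}

In the next lemma we replace the last term in~\eqref{GB} by an expression that contains no derivatives of $u$.

\begin{lemma}\label{L2}
Let $W$ and $\phi$ be smooth functions on $[-m,M]$ such that
\begin{equation}\label{Wphi}
W(v)>0,\qquad W(v)\phi'(v)=-v\bigl(W'(v)+2v\bigr).
\end{equation}
Then
\begin{equation}\label{dual}
\av{Ku^2}\geq\frac{M^2+m^2}2+\frac\lambda2\,\av{2u\phi(u)-W(u)}.
\end{equation}
\end{lemma}

\begin{proof}
Set
$$
X=|\nabla u|^2,\qquad a=\lambda u^2,\qquad w=\frac\lambda2W(u)>0 .
$$
Then $\dv(u\nabla u)=X-a$ and $\nabla u\cdot\nabla X=2Xh$. For $\delta>0$ integration by parts gives
\begin{equation}\label{parts}
\av{(X-a)\log(X+\delta)}=-2\Bigl\langle uh\,\frac X{X+\delta}\Bigr\rangle .
\end{equation}
By dominated convergence the right hand side tends to $-2\av{uh}$ as $\delta\to0^+$.

The elementary inequalities $1-1/y\leq\log y\leq y-1$ with $y=(X+\delta)/w$ imply
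$$
X\log\frac{X+\delta}w\geq X-w,\qquad -a\log\frac{X+\delta}w\geq a-\frac{a(X+\delta)}w .
$$
We add them, take the mean value, use~\eqref{parts}, and let $\delta\to0^+$. The result is
\begin{equation}\label{tangent}
-2\av{uh}\geq\av{(X-a)\log w}-\Bigl\langle\frac{aX}w\Bigr\rangle+\av{X+a-w}.
\end{equation}
Two more integrations by parts, together with $a/w=2u^2/W(u)$ and~\eqref{Wphi}, show that
$$
\av{(X-a)\log w}-\Bigl\langle\frac{aX}w\Bigr\rangle
=-\Bigl\langle X\,\frac{uW'(u)+2u^2}{W(u)}\Bigr\rangle
=\av{X\phi'(u)}=\lambda\av{u\phi(u)} .
$$
Since $\av X=\av a=\lambda\av{u^2}$, the estimate~\eqref{tangent} takes the form
$$
-2\av{uh}\geq2\lambda\av{u^2}+\frac\lambda2\,\av{2u\phi(u)-W(u)} .
$$
This together with Lemma~\ref{L1} proves~\eqref{dual}.
\end{proof}

We shall choose $W$ so that $2v\phi(v)-W(v)$ is a quadratic polynomial. For a parameter $\epsilon$ put
\begin{equation}\label{W}
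W(v)=1+2v\phi(v)-(1+\epsilon)v^2 .
\end{equation}
Then the equation in~\eqref{Wphi} is equivalent to the first equation of the initial value problem
\begin{equation}\label{ODE}
\bigl(1+2v\phi+(1-\epsilon)v^2\bigr)\phi'=-2v(\phi-\epsilon v),\qquad\phi(0)=\beta .
\end{equation}
The initial value $\beta$ is at our disposal. It will account for the difference between $M$ and $m$.

Denote by $r(\beta,\epsilon)$ the first positive zero of $W$. In Appendix~\ref{APX} we show that it exists for all values of the parameters used below. If $\phi$ solves~\eqref{ODE}, then $v\mapsto-\phi(-v)$ solves the same problem with $-\beta$ in place of $\beta$, and the corresponding function~\eqref{W} is $W(-v)$. Thus
$$
W(v)>0\quad\text{for}\quad -r(-\beta,\epsilon)<v<r(\beta,\epsilon).
$$
We introduce the notation
\begin{equation}\label{sigma}
\sigma(\beta,\epsilon)=\frac{r(\beta,\epsilon)^2+r(-\beta,\epsilon)^2}2 .
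\end{equation}

\begin{proof}[Proof of Proposition~\ref{key}]
Replacing $u$ by $-u$ if necessary, we assume that $M\geq m$. Write $\mu=\lambda/2$. Suppose that $\beta$ and $\epsilon$ satisfy
\begin{equation}\label{match}
\frac{r(\beta,\epsilon)}{r(-\beta,\epsilon)}=\frac Mm .
\end{equation}
After multiplying $u$ by a positive constant we have $M=r(\beta,\epsilon)$ and $m=r(-\beta,\epsilon)$, so that $\av{u^2}=\sigma/q$ with $\sigma=\sigma(\beta,\epsilon)$. For $0<\theta<1$ the function $W$ is positive on the range of $\theta u$. We apply Lemma~\ref{L2} to $\theta u$, use~\eqref{W}, and let $\theta\to1^-$. This gives
$$
\av{Ku^2}\geq\sigma-\mu+\mu(1+\epsilon)\av{u^2},
$$
or, after division by $\av{u^2}$,
\begin{equation}\label{master}
\kappa\geq q\Bigl(1-\frac\mu{\sigma(\beta,\epsilon)}\Bigr)+\mu(1+\epsilon).
\end{equation}

First take $\epsilon=0$. By Lemma~\ref{A1}.3 there exists $\beta$ satisfying~\eqref{match}, and $\sigma(\beta,0)\geq1$ by Lemma~\ref{A1}.2. Hence $\kappa\geq q(1-\mu)+\mu$, which is~\eqref{key1}. If the metric is not round, then $\mu<1$ by Hersch's inequality, and~\eqref{q} shows that $\kappa>1$. For a round metric $\kappa=1$.

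It remains to prove~\eqref{key2}. If $M/m\geq6$, then $q>3$ by~\eqref{q}, and~\eqref{key1} gives $\kappa-1\geq2-\lambda$. This implies~\eqref{key2} with any $C>0$.

Now let $1\leq M/m\leq6$, and let $\epsilon_0\in(0,1]$ and $C_1>0$ be the absolute constants from Lemma~\ref{A2}. Put
$$
C_2=27C_1+2,\quad N=\max\Bigl\{\frac3{\epsilon_0},C_2\Bigr\},\quad d=\frac D{1+ND},\quad\epsilon=3d-27C_1d^2 .
$$
Since $0\leq d\leq1/N$, we have $d\leq1/3$, $C_2d\leq1$, and $0\leq\epsilon\leq3d\leq\epsilon_0$. We also have $d\leq D/(1+D)=1-\mu$. By Lemma~\ref{A2} there exists $\beta$ such that~\eqref{match} holds and
$$
\sigma(\beta,\epsilon)\geq1-\frac\epsilon3-C_1\epsilon^2\geq1-d\geq\mu .
$$
The coefficient of $q$ in~\eqref{master} is thus nonnegative, and we may replace $q$ by $1$. Using $d/(1-d)\leq d+2d^2$ we obtain
$$
\kappa-1\geq\mu\Bigl(\epsilon-\frac d{1-d}\Bigr)\geq\mu(2d-C_2d^2)\geq\frac{2\mu d}{1+C_2d}=\frac{2\mu D}{1+(N+C_2)D};
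$$
the third inequality holds because $C_2d\leq1$. Since $2\mu D=2-\lambda$, this is~\eqref{key2} with $C=N+C_2$.
\end{proof}

\section{Monotonicity and rate of convergence}\label{Mono}

We first recall the variation formula for $\lambda_1$, cf.~\cite{DC,Ling}, in a form that allows for multiple eigenvalues. Let $g(t)$ solve~\eqref{flow} on a closed connected surface, and let $u$ be a first eigenfunction of $g(t_0)$. Denote by $Q(t)$ the quotient in~\eqref{Rayleigh} for the fixed function $f=u$ and the metric $g(t)$. Then
\begin{equation}\label{barrier}
\lambda_1(t)\leq Q(t),\qquad\lambda_1(t_0)=Q(t_0).
\end{equation}
The numerator of $Q$ is conformally invariant and hence independent of $t$. Since $\partial_t\,dA=-2(K-\av K)\,dA$ and $\av u=0$ at $t=t_0$, we get
\begin{equation}\label{Qprime}
Q'(t_0)=2\lambda_1(t_0)\,\frac{\int(K-\av K)u^2\,dA}{\int u^2\,dA},
\end{equation}
where the right hand side is computed in the metric $g(t_0)$.

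Write $g(t)=e^{2\omega(t)}g(0)$ with a smooth function $\omega$. From~\eqref{Rayleigh} and the equality $\int(f-\av f)^2\,dA=\min_c\int(f-c)^2\,dA$ it follows that
$$
|\log\lambda_1(t)-\log\lambda_1(t')|\leq2\max|\omega(t)-\omega(t')| .
$$
Thus $\lambda_1$ is locally Lipschitz in $t$. At every $t_0>0$ where it is differentiable, \eqref{barrier} implies $\lambda_1'(t_0)=Q'(t_0)$. On the sphere of area $4\pi$ this reads
\begin{equation}\label{deriv}
\lambda_1'=2\lambda_1(\kappa-1)\quad\text{for almost every }t .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
1. If $g(0)$ is not round, then by backward uniqueness no $g(t)$ is round. Proposition~\ref{key} and~\eqref{deriv} give $\lambda_1'>0$ almost everywhere. A locally Lipschitz function with this property is strictly increasing.

2. By~\eqref{deriv} and~\eqref{key2}, for almost every $t$ we have
$$
D'=-\frac{4(\kappa-1)}{\lambda_1}\leq-\frac{4D}{1+CD}.
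$$
Therefore $(De^{CD})'=(1+CD)e^{CD}D'\leq-4De^{CD}$ almost everywhere, and the locally Lipschitz function $De^{CD+4t}$ is nonincreasing. Since $D\geq0$, the estimate~\eqref{rate} follows.

3. We use the King--Rosenau solution~\cite{King,Rosenau}. Let $g_0$ be the metric of the unit sphere in $\mathbb R^3$, let $z$ be the third coordinate function, and put
$$
g(t)=\rho\,g_0,\qquad\rho=\frac{\sinh b}b\cdot\frac1{1+(1-z^2)\sinh^2(b/2)},\qquad b=e^{-2t}.
$$
In the cylindrical coordinates $(y,\vartheta)$, where $z=\tanh y$, this metric is $V(dy^2+d\vartheta^2)$ with
$$
V=\frac{2\sinh b}{b\,(\cosh2y+\cosh b)} .
$$
Its area is $4\pi$, and
$$
\partial_y^2\log V=-\frac{4(1+\cosh2y\cosh b)}{(\cosh2y+\cosh b)^2}=\partial_tV-2V ,
$$
which is the equation~\eqref{flow}. As $b\to0^+$ we have, uniformly on the sphere,
$$
\rho=1+\frac{b^2}4\Bigl(z^2-\frac13\Bigr)+O(b^4).
$$
The function $z$ has mean value zero in the metric $g(t)$, and its Dirichlet integral is $8\pi/3$. Substituting it into~\eqref{Rayleigh} we find
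$$
D(t)\geq\frac32\int_{-1}^1z^2\rho\,dz-1=\frac{b^2}{15}+O(b^4).
$$
Thus $\liminf_{t\to\infty}e^{4t}D(t)\geq1/15$.
\end{proof}

\section{First eigenvalue on other closed surfaces}\label{Other}

The topology of the sphere entered the proof through Lemma~\ref{L1} and Hersch's inequality. The next proposition shows that it is essential for the result.

\begin{proposition}[Failure of monotonicity]\label{fail}
Let $\Sigma$ be a closed connected surface that is not diffeomorphic to $\Sph$. Then there is a solution of~\eqref{flow} on $\Sigma$ such that $\lambda_1(t)<\lambda_1(0)$ for all sufficiently small $t>0$.
\end{proposition}

\begin{proof}
Let $\chi\leq1$ be the Euler characteristic of $\Sigma$. By~\eqref{barrier} and~\eqref{Qprime} with $t_0=0$, it suffices to find a metric and a first eigenfunction such that $\int(K-\av K)u^2\,dA<0$.

Fix three compact connected Riemannian surfaces whose metrics are products near the boundary:
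\begin{itemize}
\item $N_-$, the complement of an open disk in $\Sigma$, with boundary length $1$;
\item $N_0$, an annulus with boundary lengths $1$ and $3$;
\item $N_+$, a disk with boundary length $3$.
\end{itemize}
Their total curvatures are $2\pi(\chi-1)$, $0$, and $2\pi$. Join $N_-$ to $N_0$, and $N_0$ to $N_+$, by flat cylinders of length $L$ and of circumference $1$ and $3$ respectively. We obtain a smooth metric on $\Sigma$ of area $4L+O(1)$. Write the axial coordinate as $Ls$, with $s\in[-1,0]$ on the first cylinder and $s\in[0,1]$ on the second. Let $p(s)=1$ for $s<0$ and $p(s)=3$ for $s>0$.

Consider the problem of minimizing $\int pf'^2\,ds/\int pf^2\,ds$ over the nonzero $f\in H^1(-1,1)$ with $\int pf\,ds=0$. Its eigenfunctions with eigenvalue $k^2$ are equal to $a_-\cos k(1+s)$ for $s<0$ and to $a_+\cos k(1-s)$ for $s>0$, where
$$
(a_--a_+)\cos k=0,\qquad(a_-+3a_+)\sin k=0 .
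$$
Hence the minimum is $\pi^2/4$. It is attained only on the multiples of the function $f_*$ with $k=\pi/2$, $a_-=1$, $a_+=-1/3$. Note that $\int pf_*^2\,ds=2/3$.

Extending $f_*$ by constants to $N_-$, $N_0$, $N_+$ and using~\eqref{Rayleigh}, we get $L^2\lambda_1\leq\pi^2/4+o(1)$ as $L\to\infty$. Let $u_L$ be a first eigenfunction with $\int u_L^2\,dA=2L/3$. Then
\begin{equation}\label{energy}
L\int|\nabla u_L|^2\,dA\leq\frac{\pi^2}6+o(1).
\end{equation}
Let $f_L(s)$ be the mean value of $u_L$ over the circle with coordinate $s$. By the Cauchy--Schwarz inequality,
$$
\int pf_L^2\,ds\leq\frac23,\qquad\int pf_L'^2\,ds\leq\frac{\pi^2}6+o(1),
$$
where the derivative is taken on each half of the interval separately. Along a subsequence $f_L$ therefore converges to a function $f$, uniformly and weakly in $H^1$ on each half.

By~\eqref{energy} and the Poincar\'e inequality on the circles, $u_L-f_L$ has $L^2$-norm $O(L^{-1/2})$ on the cylinders. By the Poincar\'e and trace inequalities, on each of $N_-$, $N_0$, $N_+$ the function $u_L$ differs by $O(L^{-1/2})$ in $L^2$ from its mean value over any boundary circle of that piece. It follows that $f$ is continuous at $s=0$, and that the three pieces contribute $O(1)$ to $\int u_L\,dA$ and to $\int u_L^2\,dA$. Thus $f\in H^1(-1,1)$ and
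$$
\int pf\,ds=0,\qquad\int pf^2\,ds=\frac23,\qquad\int pf'^2\,ds\leq\frac{\pi^2}6 ,
$$
which forces $f=\pm f_*$.

The curvature is supported in the three fixed pieces, and $\av K=2\pi\chi/(4L+O(1))$. Hence along the subsequence
$$
\int(K-\av K)u_L^2\,dA\to2\pi\Bigl(\chi-1+\frac19-\frac\chi6\Bigr)=2\pi\Bigl(\frac{5\chi}6-\frac89\Bigr)\leq-\frac\pi9 .
$$
A sufficiently large $L$ in this subsequence gives the required metric.
\end{proof}

\begin{remark}
Theorem~\ref{main}.1 does not extend to higher eigenvalues or to the three-sphere.
\begin{enumerate}
\item The supremum of the $k$-th nonzero eigenvalue $\lambda_k$ over the metrics of area $4\pi$ on $\Sph$ is at least $2k$, see~\cite{CE}. For $k\geq2$ this exceeds the value of $\lambda_k$ for the round metric. Since the flow converges to a round metric, $\lambda_k$ must decrease somewhere along some solution.

\item Multiply the lengths of the Hopf fibers of the unit three-sphere by a number $c\neq1$ close to $1$. Then $\lambda_1=2+c^{-2}$, see~\cite{Urakawa}, and the volume is multiplied by $c$. Since $(2+c^{-2})c^{2/3}>3$, the first eigenvalue is larger than that of the round sphere of the same volume. The Ricci curvature is positive, so the normalized flow converges to this round sphere~\cite{Ham82}.
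\end{enumerate}
\end{remark}

\appendix

\section{The auxiliary differential equation}\label{APX}

Here we study the problem~\eqref{ODE}. The functions $W$ and $\sigma$ are given by~\eqref{W} and~\eqref{sigma}. Note that the coefficient of $\phi'$ in~\eqref{ODE} is $W+2v^2$.

\begin{lemma}[The first zero of $W$]\label{A1}
\
\begin{enumerate}
\item For $(\beta,\epsilon)$ in an open neighbourhood of the line $\epsilon=0$, the solution of~\eqref{ODE} exists up to and beyond a first positive zero $r(\beta,\epsilon)$ of $W$. The function $r$ is smooth in this neighbourhood.

\item There is a positive continuous function $j$ on $\mathbb R$ such that
\begin{equation}\label{rbound}
r(\beta,0)^2\geq1+\beta+j(\beta)\beta^2,\qquad\beta\in\mathbb R .
\end{equation}
In particular, $\sigma(\beta,0)\geq1$.

\item For $\beta\geq0$ we have $r(\beta,0)/r(-\beta,0)\geq\sqrt{1+\beta}$, and this quotient takes every value in $[1,\infty)$.
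\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\epsilon=0$, and let $[0,r)$ be the maximal interval on which the solution exists and $W>0$. On this interval
\begin{equation}\label{phiexp}
\phi(v)=\beta\exp\Bigl(-\int_0^v\frac{2s\,ds}{W(s)+2s^2}\Bigr).
\end{equation}
Hence $\phi$ has the sign of $\beta$ and $|\phi|\leq|\beta|$. In particular, $W\leq1+2|\beta|v-v^2$, so $r$ is finite. As $v\to r^-$ the function $\phi$ remains bounded and the coefficient $W+2v^2$ stays away from zero. The solution therefore extends beyond $r$, and $W(r)=0$ by maximality.

The identity $W\phi'=-v(W'+2v)$ gives $W'(r)=-2r\neq0$. The assertion now follows from the smooth dependence of solutions on $(\beta,\epsilon)$ and the implicit function theorem.

2. For $\epsilon=0$ the equation~\eqref{ODE} implies
\begin{equation}\label{two}
\bigl((1+v^2)\phi\bigr)'=\frac{4v^2\phi^2}{W+2v^2},\qquad(v\phi)'=\frac{W\phi}{W+2v^2}.
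\end{equation}
The equality $W(r)=0$ reads $r^2=1+2r\phi(r)$. Thus
\begin{equation}\label{sides}
r\geq1\quad\text{for }\beta\geq0,\qquad r\leq1\quad\text{for }\beta\leq0 .
\end{equation}
Put $v_0=\min\{1,r\}$. Then $r\phi(r)\geq v_0\phi(v_0)$. Indeed, for $\beta\leq0$ we have $v_0=r$, and for $\beta\geq0$ the function $v\phi$ is nondecreasing on $[0,r]$ by the second identity in~\eqref{two}. The first identity in~\eqref{two} now gives
$$
r^2-1\geq2v_0\phi(v_0)=\frac{2v_0}{1+v_0^2}\,\beta+\frac{2v_0}{1+v_0^2}\int_0^{v_0}\frac{4v^2\phi^2}{W+2v^2}\,dv .
$$
The first term on the right equals $\beta$ if $\beta\geq0$, and it is at least $\beta$ if $\beta<0$. By~\eqref{phiexp} the second term is $\beta^2$ times a positive continuous function of $\beta$. This proves~\eqref{rbound}. Adding~\eqref{rbound} for $\beta$ and $-\beta$ we get $\sigma(\beta,0)\geq1$.

3. The inequality follows from~\eqref{rbound} and~\eqref{sides}. The quotient is continuous, equals $1$ at $\beta=0$, and tends to infinity as $\beta\to\infty$.
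\end{proof}

The following lemma is needed only for the estimate~\eqref{key2}.

\begin{lemma}[Small values of $\epsilon$]\label{A2}
There exist $\epsilon_0\in(0,1]$ and $C_1>0$ with the following property. For every $\epsilon\in[0,\epsilon_0]$ and every $\tau\in[1,6]$ there is $\beta\in[0,36]$ such that
$$
\frac{r(\beta,\epsilon)}{r(-\beta,\epsilon)}=\tau,\qquad\sigma(\beta,\epsilon)\geq1-\frac\epsilon3-C_1\epsilon^2 .
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{A1} we can choose $\epsilon_0\in(0,1]$ so that $r$ is smooth on the rectangle $[-36,36]\times[0,\epsilon_0]$ and $r(36,\epsilon)/r(-36,\epsilon)>6$ for $0\leq\epsilon\leq\epsilon_0$. At $\beta=0$ the quotient equals $1$. Hence it takes the value $\tau$ at some $\beta\in[0,36]$.

It remains to estimate $\sigma$ on the rectangle. For $\beta=\epsilon=0$ we have $\phi=0$, $W=1-v^2$, and $r=1$. The derivative $\dot\phi=\partial_\epsilon\phi$ at these values of the parameters satisfies
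$$
\bigl((1+v^2)\dot\phi\bigr)'=2v^2,\qquad\dot\phi(0)=0 .
$$
Thus $\dot\phi(1)=1/3$ and $\partial_\epsilon W(1)=2\dot\phi(1)-1=-1/3$. Since $W'(1)=-2$, we obtain $\partial_\epsilon r(0,0)=-1/6$ and $\partial_\epsilon\sigma(0,0)=-1/3$.

The function $\beta\mapsto\partial_\epsilon\sigma(\beta,0)$ is smooth and even. This and~\eqref{rbound} show that for some $c_1,c_2>0$ and all $|\beta|\leq36$
$$
\sigma(\beta,0)\geq1+c_1\beta^2,\qquad\partial_\epsilon\sigma(\beta,0)\geq-\frac13-c_2\beta^2 .
$$
By Taylor's formula in $\epsilon$ there is $C_1>0$ such that on the rectangle
$$
\sigma(\beta,\epsilon)\geq1-\frac\epsilon3-C_1\epsilon^2+(c_1-c_2\epsilon)\beta^2 .
$$
Decreasing $\epsilon_0$ so that $c_2\epsilon_0\leq c_1$ completes the proof.
\end{proof}

\end{document}
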